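\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Continuous variable cloning of partial quantum information beyond the Gaussian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best known fidelities for cloning coherent states with a Gaussian prior, or with a known phase, are those of Gaussian machines. We remove the Gaussian assumption for both alphabets. For a symmetric Gaussian distribution of any width, we construct deterministic cloners that outperform every Gaussian cloner, and we prove an upper bound for all quantum channels that they reach to within 0.3\%. For wide distributions this bound is the exact optimum of heralded cloning. For a known phase, we show that the optimal fidelity lies between 0.96110 and 0.96117, which disproves the conjectured optimality of $4(\sqrt{10}-1)/9=0.96101\ldots$.
\end{abstract}

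\maketitle

Non-orthogonal quantum states cannot be copied perfectly \cite{nocloning}, and how well they can be copied depends on what is known about them beforehand. The best cloning fidelity for a given alphabet is also a benchmark for communication, since a receiver who exceeds it knows that nobody else holds an equally good copy \cite{grosshans}. This guarantee requires a benchmark that covers every operation allowed by quantum mechanics.

For completely unknown coherent states, Gaussian $1\to2$ cloners reach a fidelity of $2/3$ \cite{gauss}. Cerf \emph{et al.} \cite{cerf05} used displacement covariance to show that the unrestricted optimum is non-Gaussian, and evaluated it numerically as $0.6826$. Prior information breaks this covariance. Cochrane, Ralph and Doli\'nska \cite{cochrane} optimized Gaussian cloners for a symmetric Gaussian distribution of coherent states. For states of known phase they obtained $4(\sqrt{10}-1)/9$ and conjectured this to be optimal (see also ref.~\cite{namiki}). Sabuncu, Leuchs and Andersen \cite{sabuncu} demonstrated cloners for both alphabets with linear optics and proved the conjecture within the Gaussian class. The Gaussian value still serves as the no-cloning threshold for finite codebooks \cite{yam}. It can be exceeded by giving up determinism \cite{haw}, and recent unrestricted optimality results concern the joint fidelity of the clones \cite{herasymenko}. To our knowledge, the unrestricted single-clone problem has remained open for both alphabets.

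In this Letter we construct deterministic cloners that surpass the Gaussian limits of refs.~\cite{cochrane,sabuncu}, and we prove nearly matching bounds for arbitrary channels. We use two earlier ideas: bounding a fidelity by an operator norm \cite{fiurasek,chiribella}, and two-mode states with equal, even photon numbers \cite{cerf05}. All decimals in the proofs are evaluations of the explicit expressions given.

A cloner is a channel $\Gamma$ from one mode to two. For an alphabet $\{p(\alpha),|\alpha\rangle\}$ its average single-clone fidelity is
\begin{equation}
\bar F=\int p(\alpha)\,{\rm Tr}\big[\Gamma(|\alpha\rangle\langle\alpha|)\,O_\alpha\big]\,d^2\alpha,\qquad
O_\alpha=\tfrac12\big(|\alpha\rangle\langle\alpha|\otimes1+1\otimes|\alpha\rangle\langle\alpha|\big).
\label{fid}
\end{equation}
All the cloners we construct give two identical clones. The upper bounds assume no symmetry.

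Consider first $p(\alpha)=e^{-|\alpha|^2/2V}/2\pi V$, with mean photon number $N=2V$, and let $F(V)$ be the supremum of $\bar F$ over all channels. Put $\omega=\sqrt2-1$, so that $2\omega+\omega^2=1$. We call the alphabet \emph{narrow} if $V<V_0=\frac12+\frac1{\sqrt2}$ and \emph{wide} otherwise. The Gaussian optimum $F_G$ \cite{cochrane,sabuncu} and the parameters that we need are
\begin{equation}
\begin{array}{llll}
\text{narrow:}& F_G=\dfrac1{1+\omega^2V},\quad& w=\omega,\quad& w'=\omega+\dfrac{\omega(1-t)}{\sqrt2},\qquad t=VF_G,\\[3mm]
\text{wide:}& F_G=\dfrac{4V+2}{6V+1},& w=\dfrac{F_G}2,\quad& w'=w,
\end{array}
\label{par}
\end{equation}
together with $\xi=\sqrt{w(1-F_G)}$. In the narrow case $0<t<1$, $F_G=1-\omega^2t$ and $\xi^2=\omega^3t$. In the wide case $1/3<w\le\omega$ and $\omega^3\le\xi^2<1/9$. Let $\Lambda(\xi,w)$ be the norm of the matrix
\begin{equation}
H_{nn'}(\xi,w)=\sum_k\binom nk\binom{n'}k(w+\xi^2)^k\,\xi^{n+n'-2k},\qquad n,n'=0,2,4,\ldots,
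\label{H}
\end{equation}
whose entries are the coefficients of $y^ny'^{n'}$ in $1/[1-\xi(y+y')-wyy']$. Our first result is that, for every $V>0$,
\begin{equation}
0.997\,U(V)\le F(V)\le U(V),\qquad U(V)=F_G\,\Lambda(\xi,w'),
\label{main}
\end{equation}
and, in closed form,
\begin{equation}
F_G\,(1+\xi^4)\le F(V)\le F_G\,(1+3\xi^4).
\label{closed}
\end{equation}
Thus Gaussian cloning is not optimal at any width. For wide alphabets we also show that $U(V)$ is exactly the supremum of the fidelity of heralded cloners, conditioned on success, and that $F(V)/U(V)=1-O(V^{-2}\ln^2V)$ as $V\to\infty$.

We start by writing $\bar F$ as an expectation value. Introduce a reference mode $R$ and a thermal state $\sigma$ of mean photon number $\nu\ge N$, with eigenvalues $\sigma_k=(1-\gamma)\gamma^k$, $\gamma=\nu/(1+\nu)$. Applying $\Gamma$ to one half of $\sum_k\sqrt{\sigma_k}|k,k\rangle$ gives a state $\rho$ of the modes $R,1,2$ with marginal $\sigma$ on $R$. By the Choi--Jamio\l kowski correspondence, every state with this marginal comes from a channel. Since $\Gamma(|\alpha\rangle\langle\alpha|)=\langle\bar\alpha|\sigma^{-1/2}\rho\,\sigma^{-1/2}|\bar\alpha\rangle_R$, we have
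\begin{equation}
\bar F={\rm Tr}\,\rho\,\Omega,\qquad\Omega=\tfrac12(A_1+A_2),\qquad
A_i=\int p(\alpha)\,\sigma^{-1/2}|\bar\alpha\rangle\langle\bar\alpha|\sigma^{-1/2}\otimes|\alpha\rangle\langle\alpha|_i\,d^2\alpha .
\label{Omega}
\end{equation}
These operators are bounded, because $\sigma^{-1/2}|\bar\alpha\rangle=(1-\gamma)^{-1/2}e^{|\alpha|^2/2\nu}|\bar\alpha/\sqrt\gamma\rangle$. With $a_\pm=(a_1\pm a_2)/\sqrt2$ we pass to the modes
\[
r=\sqrt G\,a_R-\sqrt{G-1}\,a_+^\dagger,\qquad s=\sqrt G\,a_+-\sqrt{G-1}\,a_R^\dagger,\qquad m=a_- .
\]
We choose $\nu$, $G$ and an auxiliary number $Y$ as
\begin{equation}
\begin{array}{llll}
\text{narrow:}&\nu=t/\omega,\quad&G=1+\nu,&Y=\sqrt2\,\omega^2t/(t+\omega),\\
\text{wide:}&\nu=N,&G=2N/(N-1),\quad&Y=1-2w.
\end{array}
\end{equation}
In both cases $Y\le1-2w$ and $\theta=N/\nu=2w/F_G\le1$.

The operator $\Omega$ commutes with $n_1+n_2-n_R=n_s+n_m-n_r$ and with the exchange of the clones, $(-1)^{n_m}$. It therefore preserves the space $\mathcal H_0$ spanned by the states $|j,n\rangle=|j+n\rangle_r|j\rangle_s|n\rangle_m$ with $n$ even. On this space it has the same matrix elements as $A_1$. To find them, take a small real vector $y=(y_s,y_m)$ and set
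\[
|y\rangle=\sum_{j,n\ge0}\binom{j+n}n^{1/2}y_s^jy_m^n|j,n\rangle
=\frac1{v_0}\exp\Big[\frac{a_R^\dagger(v_+a_+^\dagger+y_ma_-^\dagger)}{v_0}\Big]|0\rangle_R|0\rangle_1|0\rangle_2,
\]
where $v_0=\sqrt G+\sqrt{G-1}\,y_s$ and $v_+=\sqrt{G-1}+\sqrt G\,y_s$. Put $z_{1,2}=(v_+\pm y_m)/(v_0\sqrt{2\gamma})$ and $\ell=v_0(1-z_1)$. The Gaussian integral in eq.~(\ref{Omega}) gives
\begin{align*}
\langle y|A_1|y'\rangle^{-1}&=(1-\gamma)v_0v_0'\,[1+N(2-z_1-z_1'-z_2z_2')]\\
&=\theta(1-y\cdot y')+(1-\gamma)\,[(1-\theta)v_0v_0'+N\ell\ell'].
\end{align*}
For wide alphabets $\theta=1$ and $\sqrt{(1-\gamma)N}\,\ell=\sqrt{\gamma/G}-y_m/\sqrt2$. For narrow ones $F_G(1-\theta)=\omega^2(1-t)$, $\sqrt{1-\gamma}\,v_0=1+\sqrt\gamma\,y_s$, and
\[
\sqrt{F_G(1-\gamma)N}\,\ell=\omega\sqrt t-\frac{\omega(1-t)}{\sqrt{t+\omega}}\,y_s-\sqrt\omega\,y_m .
\]
In both cases no term linear in $y_s$ or $y_s'$ alone survives, and
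\begin{equation}
\langle y|A_1|y'\rangle=\frac{F_G}{Q_W},\qquad Q_W=1-\xi(y_m+y_m')-y^TWy'.
\label{kernel}
\end{equation}
Here $W={\rm diag}(2w,w)$ for wide alphabets, while for narrow ones
\begin{equation}
W_{ss}=2\omega-\frac{\omega^2(1-t)}{t+\omega},\qquad W_{sm}=W_{ms}=-\frac{\omega^{3/2}(1-t)}{\sqrt{t+\omega}},\qquad W_{mm}=\omega .
\label{W}
\end{equation}
In particular, the matrix of $\Omega$ on the states $|0,n\rangle$ with $n$ even is $F_GH(\xi,w)$.

For wide alphabets, $\Omega$ acts trivially on the mode $s$. Indeed, $A_i=\pi^{-1}\int|\bar\beta\rangle\langle\bar\beta|\otimes|\sqrt\gamma\beta\rangle\langle\sqrt\gamma\beta|_i\,d^2\beta$ is then invariant under displacing $a_R$ by $\bar\delta$ and both $a_1$ and $a_2$ by $\sqrt\gamma\,\delta$. These operations leave $r$ and $m$ fixed and run through all displacements of $s$.

We will also need the action of $H(\xi,w')$ on geometric sequences. Its generating function gives, for $|\xi y|<1$,
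\begin{equation}
\sum_{n'\,{\rm even}}H_{nn'}(\xi,w')\,y^{n'}=\frac12\sum_\pm\frac{T(\pm y)^n}{1\mp\xi y},\qquad T(y)=\frac{\xi+w'y}{1-\xi y}.
\label{transfer}
\end{equation}
Let $y_*=Y/\xi$ and $d=\xi/y_*$. Then $d=w$ in the wide case and $d=\omega(t+\omega)/\sqrt2$ in the narrow case. In both cases $d+w'=2w$, so that
\begin{equation}
T(y_*)=\frac{2w}{1-Y}\,y_*\le y_*,\qquad T(-y_*)=-\frac{2(w-d)}{1+Y}\,y_* .
\label{ends}
\end{equation}
Since $|T(y)|\le T(|y|)$, the map $T$ sends $[-y_*,y_*]$ into itself.

We can now describe the cloners. Fix an even $K\ge2$. Let $\Lambda_K>1$ be the largest eigenvalue of $H(\xi,w)$ restricted to $n,n'\le K$, and let $c$ be its positive unit eigenvector. Put the modes $r,m$ in the state $\sum_nc_n|n\rangle_r|n\rangle_m$. Put $s$ in the thermal state with mean photon number $\nu/(G-1)-1$. This number is zero for narrow alphabets, and it is non-negative for wide ones because $N\ge1+\sqrt2$. Let $\psi$ be the resulting state, with $s$ purified if necessary. Its marginal on $R$ is diagonal, with probabilities $P_k\ge c_0^2\sigma_k$. We correct the marginal with
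\[
Z=\sum_k\sqrt{\sigma_k/P_k}\;|k\rangle\langle k|_R .
\]
The state $Z\psi$ has marginal $\sigma$, so it defines a deterministic symmetric cloner. For a narrow alphabet and $K=2$, this cloner is the isometry
\begin{equation}
|k\rangle\mapsto\sqrt{\sigma_k/P_k}\,\Big[c_0|k\rangle_+|0\rangle_-+\frac{c_2}\nu\binom k2^{1/2}|k-2\rangle_+|2\rangle_-\Big].
\label{pair}
\end{equation}
It differs from the Gaussian solution, a bare beam splitter, by the coherent transfer of one photon pair to the unused input port.

The cost of the correction is governed by $B=\langle\psi|Z|\psi\rangle=\sum_k\sqrt{\sigma_kP_k}$. Since $a_R=\sqrt G\,r+\sqrt{G-1}\,s^\dagger$, a thermal state of mean $\mu$ in $r$ produces a thermal distribution of mean $\nu+G\mu$ in $R$. Expand this distribution as $\sum_j\mu^je_j(k)$, with $e_0=\sigma$. The thermal average of $\binom nj$ is $\mu^j$, so the Fock state $|n\rangle_r$ produces $\sum_j\binom nje_j(k)$. Summing a geometric series, we find
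\[
\sum_k\frac1{\sigma_k}\sum_{j,l}\mu^j\mu'^le_j(k)e_l(k)=\frac1{1-q\mu\mu'},\qquad q=\frac{G^2}{\nu(\nu+1)},
\]
that is, $\sum_ke_j(k)e_l(k)/\sigma_k=q^j\delta_{jl}$. It follows that
\begin{equation}
1-B^2\le\sum_k\frac{(P_k-\sigma_k)^2}{(\sqrt{P_k}+\sqrt{\sigma_k})^2}\le\varepsilon,\qquad
\varepsilon=\frac1{(1+c_0)^2}\sum_{j\ge1}q^j\Big[\sum_nc_n^2\binom nj\Big]^2 .
\label{eps}
\end{equation}
The loss is thus of fourth order in the small amplitudes $c_2,c_4,\ldots$, whereas the gain $\Lambda_K-1$ is of second order.

Take first a wide alphabet. Both $\psi$ and $Z\psi$ lie in the subspace $n_m\le K$. Because $\Omega$ acts trivially on $s$, the state $\psi$ is an eigenvector of the compression of $\Omega\ge0$ to this subspace. Hence
\begin{equation}
\bar F\ge F_G\Lambda_K(1-\varepsilon).
\label{lowwide}
\end{equation}
To bound $\varepsilon$ for all $K$ at once, let $b_n=y_*^n/(n+1)$ for even $n$. This is the average of $y^n$ over $[-y_*,y_*]$. We average eq.~(\ref{transfer}), substitute $u=T(y)/y_*$, and bound the convex factor in the integrand by its chord:
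\[
(Hb)_n=y_*^n\int_0^1\frac{u^n\,du}{1+Y(2u-1)}\le\frac{1-nY/(n+2)}{1-Y^2}\,b_n\le b_n\qquad(n\ge2).
\]
The last step uses $Y<1/3$. If $c_n/b_n$ were largest at some $n\ge2$, this would give $\Lambda_Kc_n\le c_n$, which is false. Therefore $c_n\le c_0b_n$.

Write $z=y_*^2=(N-1)/(N+1)\in[\omega,1)$, so that $\gamma=(1+z)/2$ and $q=\gamma(1-z)^2/z^2$. Then
\[
\varepsilon\le\frac14\sum_{j\ge1}X_j^2,\qquad X_j=q^{j/2}\sum_{n=2,4,\ldots}\binom nj\frac{z^n}{(n+1)^2}.
\]
For $j=1,2$ we keep the term $n=2$ and bound the remaining coefficients by $4/25$ and $1/2$, respectively. For $j\ge3$ we use $\binom nj/(n+1)^2\le\binom{n-2}{j-2}/[j(j-1)]$ and $(1-z)/(1+z)\le\omega$. This yields
\begin{gather*}
X_1\le\tfrac29z(1-z)+\tfrac2{25}z^2<0.087,\qquad X_2\le\tfrac1{36}(1-z)(2+7z^2)<0.053,\\
X_j\le\frac{(1+\omega^3)\gamma^{3/2}(1-z)}{2j(j-1)}<\frac{0.187}{j(j-1)}\qquad(j\ge3).
\end{gather*}
Since $\sum_{j\ge3}[j(j-1)]^{-2}<0.04$, we get $\varepsilon<0.003$. Letting $K\to\infty$ in eq.~(\ref{lowwide}) proves $F(V)\ge0.997\,U(V)$. As $V\to\infty$ we have $1-z=O(1/V)$, and the series for $X_1$ is $O(V^{-1}\ln V)$. Thus $\varepsilon=O(V^{-2}\ln^2V)$, uniformly in $K$.

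For the closed form we take $K=2$. The matrix entries are $H_{00}=1$, $H_{02}=\xi^2$ and $H_{22}=w^2+6w\xi^2+6\xi^4$. For wide alphabets $H_{22}>\frac14+6\xi^4$, so the trial vector $(1,\xi^2)$ gives $\Lambda_2\ge1+\frac54\xi^4$. Also $\varepsilon\le z^4(4q+q^2)/324<0.001<\xi^4/5$. Equation~(\ref{lowwide}) then gives the lower bound in eq.~(\ref{closed}).

For a narrow alphabet we use the cloner (\ref{pair}). Now $\Omega\psi$ also has components with $j\ge1$. They come only from $|0,2\rangle$, and by eq.~(\ref{kernel}) they are generated by $F_Gc_2(\xi+\omega y_m+W_{sm}y_s)^2/(1-\xi y_m)^3$. Those with $n=0,2$ have total squared norm
\[
F_G^2c_2^2\Big\{4W_{sm}^2\xi^2\big[1+3(\omega+2\xi^2)^2\big]+W_{sm}^4(1+6\xi^4)\Big\}\le F_G^2c_2^2\,\frac{(1-t)^2}{16},
\]
where we used $W_{sm}^2\xi^2\le\omega^6(1-t)^2/\sqrt2$ and $W_{sm}^2\le\omega^2(1-t)^2$. Splitting $Z\psi$ into $B\psi$ and an orthogonal part of norm at most $\sqrt\varepsilon$, we obtain
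\begin{equation}
\bar F\ge F_G\big[\Lambda_2(1-\varepsilon)-\tfrac12c_2(1-t)\sqrt\varepsilon\,\big].
\label{lownarrow}
\end{equation}

Write $\Lambda_2=1+\kappa\xi^4$. The eigenvalue equation gives $c_2=\kappa\xi^2c_0$ and $1/\kappa=1-H_{22}+\kappa\xi^4$. From $H_{22}<0.3786$ we get $\kappa<1.61$, and hence $\kappa\ge(1-\omega^2-6\omega^4t)^{-1}$. The tangent of this convex function at $t=1$ shows that $\kappa\ge\kappa_0=1.11+0.42t$. Moreover $q=1+\omega/t$, so $\xi^4(4q+q^2)=\omega^6(t+\omega)(5t+\omega)<0.0387$ and $\varepsilon<0.0098\kappa^4\xi^4$. Equation~(\ref{lownarrow}) becomes
\[
\bar F/F_G\ge1+\xi^4\big[\kappa-0.01\kappa^4-0.05(1-t)\kappa^3\big].
\]
The bracket increases with $\kappa$ for $\kappa<1.61$. Inserting $\kappa_0$ and the chord bounds $\kappa_0^3\le1.37+2.22t$ and $\kappa_0^4\le1.52+3.97t$, we see that it is at least $1.0263+0.3378t+0.111t^2\ge1+0.44t$. Thus
\begin{equation}
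F(V)\ge F_G\big[1+(1+0.44t)\xi^4\big],
\label{lown}
\end{equation}
which includes the lower bound in eq.~(\ref{closed}).

It remains to show that no channel exceeds $U(V)$. By eq.~(\ref{Omega}) it is enough to prove $\|\Omega\|\le U(V)$. We first reduce to $\mathcal H_0$. In the position representation, the integral over ${\rm Im}\,\alpha$ in $A_i$ gives a positive Gaussian, or a delta function if $\nu=N$. So $\Omega$ maps non-negative wave functions to non-negative ones. The wave function $\phi_0$ of $|0,0\rangle\in\mathcal H_0$ is a strictly positive Gaussian. Whenever $|\phi|\le C\phi_0$ pointwise, we therefore have
\[
\langle\phi|\Omega^k|\phi\rangle\le C^2\langle\phi_0|\Omega^k|\phi_0\rangle\le C^2\,\|\Omega|_{\mathcal H_0}\|^k\qquad\text{for all }k.
\]
The spectral measure of such a $\phi$ is supported in $[0,\|\Omega|_{\mathcal H_0}\|]$. These $\phi$ are dense, so $\|\Omega\|=\|\Omega|_{\mathcal H_0}\|$.

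Next we decouple the mode $s$. Let $W'={\rm diag}(1-Y,w')$. For wide alphabets $W'=W$. For narrow ones, $W'-W$ has diagonal entries $\sqrt2\,\omega^2(1-t)/(t+\omega)$ and $\omega(1-t)/\sqrt2$ and zero determinant, so $W'\ge W$. Near the origin,
\[
\frac1{Q_{W'}}-\frac1{Q_W}=y^T(W'-W)y'\cdot\frac1{Q_W}\cdot\frac1{Q_{W'}}
\]
is a product of positive semidefinite kernels. For the last factor, this follows by writing $Q_{W'}=(1-\xi y_m)(1-\xi y_m')-(y^TW'y'+\xi^2y_my_m')$ and expanding in the last bracket. The product is then positive semidefinite, and so is its matrix of Taylor coefficients. Replacing $W$ by $W'$ in eq.~(\ref{kernel}) can therefore only increase the quadratic form on $\mathcal H_0$.

After this replacement the matrix is $F_G\bigoplus_jH^{(j)}$, where $j$ is the photon number of $s$. The blocks have positive entries, and $H^{(0)}=H(\xi,w')$. Before restriction to even $n$, the block $j$ sends the sequence $\binom{j+n}n^{1/2}y^n$ to the same sequence at $T(y)$, multiplied by the weight
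\[
\frac1{1-\xi y}\Big(\frac{1-Y}{1-\xi y}\Big)^j .
\]
Restriction to even $n$ averages over $y\to\pm y$. Starting from $y=0$, the entry $[(H^{(j)})^k]_{00}$ is thus an average of products of $k$ weights, taken at points of $[-y_*,y_*]$ that do not depend on $j$. On this interval each weight is largest for $j=0$. Hence $[(H^{(j)})^k]_{00}\le\Lambda(\xi,w')^k$. By the Perron--Frobenius theorem, the norm of any finite truncation of $H^{(j)}$ is the growth rate of the $00$ entry of its powers. It is therefore at most $\Lambda(\xi,w')$, and $\|\Omega\|\le U(V)$ follows.

For wide alphabets the states $|0,n\rangle$ show that $\|\Omega\|=U(V)$. In that case $\sigma$ is the average input state. For a heralded, that is trace-non-increasing, cloner the success probability is then ${\rm Tr}\rho$, and the conditional fidelity is ${\rm Tr}\rho\Omega/{\rm Tr}\rho$. Up to normalization, every state with bounded photon number in $R$ arises in this way, and such states are dense. So $U(V)$ is the exact heralded optimum.

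To estimate $\Lambda(\xi,w')$ we use the Schur test: a symmetric matrix with non-negative entries has norm at most $\sup_n(Hh)_n/h_n$ for any positive sequence $h$. Take $h_n=\beta_1y_*^n+(1-\beta_1)\delta_{n0}+\beta_2\delta_{n2}$, with $0<\beta_1\le1$ and $\beta_2\ge0$. By eq.~(\ref{transfer}),
\begin{equation}
(Hh)_n=\frac{\beta_1}2\sum_\pm\frac{T(\pm y_*)^n}{1\mp Y}+(1-\beta_1)\xi^n+\beta_2H_{n2}.
\label{schur}
\end{equation}
We have $|T(\pm y_*)|\le y_*$ and $\xi\le\omega y_*$, and eq.~(\ref{H}) gives $H_{n+2,2}\le\frac52\xi^2H_{n2}$ for $n\ge4$. So only the ratios at $n=0,2,4$ need checking, and only those at $n=0,2$ if $\beta_2=0$. For $\beta_2=0$ and $\beta_1=\chi d^2(1-Y^2)$ with $0<\chi\le3$, these two ratios are $1+\chi\xi^4$ and
\[
S+\frac1{\chi(1-Y^2)},\qquad S=\frac{2w^2}{(1-Y)^3}+\frac{2(w-d)^2}{(1+Y)^3}-d^2 .
\]
For wide alphabets $S=1/(4w)-w^2\le23/36$. With $\chi=3$ the second ratio is at most $73/72<1+3\omega^6\le1+3\xi^4$, so $U\le F_G(1+3\xi^4)$.

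For narrow alphabets we bound the first term of $S$ by its chord on $0\le Y\le\omega^2$ and use $Y/\omega^2\le\sqrt2(t+\omega)/(4\omega)$. This gives
\[
S\le0.43522+0.22228t+\omega^2(1-t)^2-\tfrac12\omega^2(t+\omega)^2\le0.593-0.107t,
\]
where the last step follows from convexity. Since $Y\le\omega^2$, the second ratio is at most $1$ for $\chi=2.54-0.53t$; by convexity it suffices to check $t=0$ and $t=1$. Hence $U\le F_G[1+(2.54-0.53t)\xi^4]$. Together with eq.~(\ref{lown}) this gives
\[
U-F(V)\le F_G\,\omega^6t^2(1.54-0.97t)\le0.57\,\omega^6F_G<0.003\,U .
\]
This completes the proof of eqs.~(\ref{main}) and (\ref{closed}).

At a given width the bounds are considerably tighter than the uniform 0.3\%, as Table~\ref{tab} shows. For example, the experiment of ref.~\cite{sabuncu} used $V=1.72$, where $F_G=0.7845$. The cloner with $K=4$ has $c\propto(1,\,0.1457,\,0.0373)$, and we find
\[
0.7940<F(1.72)<0.7946 .
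\]
A receiver with fidelity $0.79$ on this alphabet has passed the Gaussian threshold, yet a second party may hold an equally good copy. A fidelity of $0.7946$ excludes this for every operation.

\begin{table}[h]
\caption{Bounds on the unrestricted optimum. The lower bounds follow from eq.~(\ref{lownarrow}) in the first row, and from eq.~(\ref{lowwide}) with $K=4$ in the others. The upper bounds follow from eq.~(\ref{schur}) at $n=0,2,4$ with the listed $\beta_1,\beta_2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$V$&$F_G$&$\Lambda_K\ge$&$\varepsilon\le$&$(\beta_1,\beta_2)$&$\Lambda(\xi,w')\le$&$F(V)>$&$F(V)<$\\ \hline
$0.5$&0.9210&1.00144&$1.1\times10^{-5}$&(0.034, 0.0435)&1.0020&0.9222&0.9229\\
$V_0$&0.8284&1.00847&$4.7\times10^{-4}$&(0.156, 0.054)&1.0086&0.8350&0.8356\\
$1.72$&0.7845&1.01258&$3.5\times10^{-4}$&(0.143, 0.070)&1.0129&0.7940&0.7946\\
$4.5$&0.7143&1.01922&$8.7\times10^{-5}$&(0.123, 0.095)&1.0207&0.7279&0.7291
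\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the second alphabet, in which the phase is known and the amplitude is not. Let $\alpha$ be real and uniform on $[-L,L]$. Let $F_{\rm line}$ be the upper limit, as $L\to\infty$, of the best average fidelity over all channels. Our second result is
\begin{equation}
\tfrac49(\sqrt{10}-1)=0.96101\ldots<0.96110<F_{\rm line}<0.96117 .
\label{line}
\end{equation}
We work with momentum wave functions, scaled so that $|\alpha\rangle$ is $e^{-i\alpha p}g(p)$ with $g(p)=(2\pi)^{-1/4}e^{-p^2/4}$. Let $f(p)\propto e^{-2p^2/5}$ be positive and normalized, and put
\[
\Xi(p_1,p_2)=\tfrac12[g(p_1)f(p_2)+f(p_1)g(p_2)],\qquad I(p)=\int\Xi(u,p-u)^2\,du .
\]
The cloner is the isometry
\begin{equation}
\phi(p)\ \mapsto\ \phi(p_1+p_2)\,\frac{\Xi(p_1,p_2)}{\sqrt{I(p_1+p_2)}} .
\label{linecloner}
\end{equation}
It conserves the total momentum, so its fidelity is the same for every real $\alpha$. Let $\Psi$ be the image of $g$. This state is symmetric in the two clones, and therefore
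\[
\bar F\ge\langle g\otimes f|\Psi\rangle^2=\langle\Xi|\Psi\rangle^2=\Big(\int g\sqrt I\,dp\Big)^2 .
\]
Gaussian integration gives $I(p)=(13\pi/4)^{-1/2}e^{-329p^2/1040}\cosh(9p^2/1040)$. Using $\sqrt{\cosh u}\ge\sqrt{1+u^2/2}\ge1+u^2/4-u^4/32$, we obtain
\[
\bar F\ge\frac{1040}{849}\sqrt{\frac8{13}}\,\Big[1+\frac34\Big(\frac3{283}\Big)^2-\frac{105}{32}\Big(\frac3{283}\Big)^4\Big]^2>0.961107 .
\]
This cloner thus beats the Gaussian optimum on every member of the alphabet.

For the upper bound in eq.~(\ref{line}), set $\eta=0.1856$ and $M_k=\exp[-\eta(p_1+p_2-k)^2/2]$ for real $k$. Suppose that $\|M_k^{1/2}O_0M_k^{1/2}\|\le\lambda$ for all $k$. We claim that
\begin{equation}
F_{\rm line}\le\lambda/\sqrt{1-\eta}.
\label{dual}
\end{equation}
Let $\Pi$ project onto positions $|x|\le L'=L+\sqrt L$, where $[x,p]=i$. Replacing the input $|\alpha\rangle$ by $\Pi|\alpha\rangle$ changes the fidelity by $o(1)$, uniformly over $|\alpha|\le L$ and over channels. For a channel with Kraus operators $E_j$, the vectors $E_j\Pi|p\rangle$ have wave functions $E_j(p_1,p_2;p)$ satisfying
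\[
\sum_j\int|E_j(p_1,p_2;p)|^2dp_1dp_2=\langle p|\Pi|p\rangle=L'/\pi .
\]
Displacing both outputs back by $\alpha$ turns $E_j\Pi|\alpha\rangle$ into $\int e^{i\alpha k}\Psi_{jk}\,dk$, where $\Psi_{jk}=E_j(p_1,p_2;p)g(p)$ at $p=p_1+p_2-k$. We extend the integral over $\alpha$ to the whole line and apply Plancherel's theorem:
\[
\bar F-o(1)\le\frac\pi L\sum_j\int\langle\Psi_{jk}|O_0|\Psi_{jk}\rangle dk
\le\frac{\pi\lambda}L\sum_j\int\langle\Psi_{jk}|M_k^{-1}|\Psi_{jk}\rangle dk
=\frac{\lambda L'}L\int g^2e^{\eta p^2/2}dp .
\]
The last integral equals $(1-\eta)^{-1/2}$, which proves eq.~(\ref{dual}).

To find $\lambda$, write $O_0=\frac12CC^\dagger$ with $C(f_1,f_2)=g\otimes f_1+f_2\otimes g$. The required norm is then $\frac12\|C^\dagger M_kC\|$. In the position representation $C$ preserves positivity, and $M_0$ is a positive mixture of translations. The operator $M_k$ is the same mixture with phases inserted, so the norm is largest at $k=0$. Returning to momentum, $C^\dagger M_0C$ has diagonal blocks $D$ and off-diagonal blocks $J$. Here $D$ is a multiplication operator and $J$ an integral operator:
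\[
D(u)=\frac{e^{-\eta u^2/[2(1+\eta)]}}{\sqrt{1+\eta}},\qquad J(u,v)=g(u)\,e^{-\eta(u+v)^2/2}g(v).
\]
Both preserve positivity, so $\|D-J\|\le\|D+J\|$. We may thus take $\lambda=\frac12\|D+J\|$, where $D+J\ge0$.

By Mehler's formula the eigenvalues of $J$ are $\frac{25}{29}(-\frac4{29})^n$, $n=0,1,\ldots$. Apart from at most one simple eigenvalue, the spectrum of $D+J$ is therefore bounded by $(1+\eta)^{-1/2}+\frac{25}{29}(\frac4{29})^2<0.935$. Temple's inequality \cite{reed} then states that, for any unit vector in which $D+J$ has mean $E>0.935$ and variance $\Delta^2$,
\[
\|D+J\|\le E+\frac{\Delta^2}{E-0.935}.
\]
We use the vector $f$ from the cloner. Both $Df$ and $Jf$ are Gaussians, and to seven decimals
\begin{gather*}
\langle f|Df\rangle=0.8765188,\qquad\langle f|Jf\rangle=0.8581715,\\
\|Df\|^2=0.7713546,\qquad\|Jf\|^2=0.7397396,\qquad2\langle Df|Jf\rangle=1.4981393 .
\end{gather*}
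Thus $E=1.734690\ldots$ and $\Delta^2<8.4\times10^{-5}$, which gives $\|D+J\|<1.734797$. Dividing by $2\sqrt{1-\eta}=1.804882\ldots$ yields $F_{\rm line}<0.96117$ and completes the proof of eq.~(\ref{line}).

In conclusion, Gaussian machines are not the best cloners of either alphabet. For a Gaussian distribution they can be beaten deterministically at every width, by about one percentage point at the width used as an example in ref.~\cite{sabuncu}, and $U(V)$ provides a no-cloning threshold that holds for all channels. For a known phase, the conjecture of ref.~\cite{cochrane} fails once non-Gaussian operations are allowed, but no channel improves on the Gaussian scheme by as much as $1.6\times10^{-4}$. We have determined the heralded optimum for wide alphabets exactly. The deterministic optima are confined to the intervals (\ref{main}) and (\ref{line}); their exact values, and an optical realization of the cloner (\ref{pair}), remain open.

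\end{document}
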